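# Cylinders touching a ball: better upper bounds and superlinear packings

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $R_N$ be the largest $r$ such that $N$ non-overlapping infinite circular cylinders of radius $r$ can touch the unit ball. Kuperberg asked for $R_N$ and conjectured that $R_7<1$.

Upper bounds based on area were found by Heppes–Szabó [HS], Braß–Wenk [BW] and Yardımcı [Y]. Matić and Radoičić [MR] proved Kuperberg's conjecture by computer. Matić, Radoičić and Spomer [MRS] proved $R_4=1+\sqrt2$, $R_5<1.56$ and $R_8<0.766422$. For $N=6,7$ and $9\le N\le19$, the best bounds I know of are the thirteen computer-certified bounds of Glazyrin [G, Theorem 1].

For large $N$, the known bounds are $\Omega(1/N)\le R_N\le O(N^{-2/3})$. Whether $NR_N$ is bounded is stated as open in [G].

We improve all thirteen bounds and settle this question. Put
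$$\Psi_N(\rho)=\rho^{3/2}\Big[N\big(5.604+1.118\rho-0.617\rho^2-1.164\rho^3-0.817\rho^4\big)+1.035+0.09\rho\Big].$$

**Theorem 1.** Let $N\ge3$ and $0<\rho\le\frac12$. If $\Psi_N(\rho)>4\pi$, then
$$R_N\le\frac{\sqrt3\,\rho}{\sqrt{4-5\rho+4\rho^2}-\sqrt3\,\rho}.$$

Since $4\pi<12.567$, this gives the following strict upper bounds.

| $N$ | previous bound [G] | **new bound** | $\rho$ | $\Psi_N(\rho)>$ |
|---|---|---|---|---|
| 6 | 1.252 | **1.189** | 0.4962 | 12.572 |
| 7 | 0.9978 | **0.939** | 0.4476 | 12.571 |
| 9 | 0.726 | **0.671** | 0.3794 | 12.572 |
| 10 | 0.642 | **0.591** | 0.3542 | 12.573 |
| 11 | 0.577 | **0.529** | 0.3329 | 12.574 |
| 12 | 0.526 | **0.480** | 0.3145 | 12.569 |
| 13 | 0.483 | **0.441** | 0.2986 | 12.572 |
| 14 | 0.448 | **0.408** | 0.2846 | 12.574 |
| 15 | 0.418 | **0.380** | 0.2721 | 12.572 |
| 16 | 0.392 | **0.356** | 0.2610 | 12.577 |
| 17 | 0.370 | **0.335** | 0.2508 | 12.568 |
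| 18 | 0.350 | **0.317** | 0.2417 | 12.571 |
| 19 | 0.3327 | **0.302** | 0.2334 | 12.575 |

The theorem applies to every larger $N$ as well, and gives $\limsup N^{2/3}R_N<1.49$. It does not improve [MRS] for $N=5$ or $N=8$; for $N=8$ it gives $0.781$. The proof needs only calculator arithmetic, so it includes a computer-free proof of Kuperberg's conjecture.

**Theorem 2.** For all $N\ge3$, $R_N\ge10^{-7}N^{-4/5}$. In particular, $NR_N\to\infty$.

**Methods and credit.** For Theorem 1 we cut the cylinders with a concentric sphere, as in [BW]. As in [G], we allow the regions to overlap, exclude triple overlaps by a lemma of Bezdek and Kuperberg [BK], and count overlapping pairs by planarity. Two ingredients are new. One is an explicit overlap estimate that does not depend on the relative position of the cylinders. The other is that two regions which overlap twice enclose an empty hole that nearly pays for the second overlap.

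Theorem 2 uses a digit construction in the style of Ruzsa [R]. Related constructions for point–line distances appear in [LZ] and [HPVZ].

We use three standard topological facts.

- **(T1, Janiszewski)** If finitely many pairwise disjoint closed subsets of a closed disc each have connected complement, then so does their union.
- **(T2)** Each component of the complement of a compact connected subset of the sphere has connected boundary.
- **(T3, Hanani–Tutte)** A graph is planar if it can be drawn on the sphere so that edges with no common endpoint are disjoint.

## 2. The main inequality

Fix $0<\rho\le\frac12$ and set
$$t=\tfrac{\sqrt3}2\rho,\qquad \tau=\sqrt3-1,\qquad P(S)=S^2-\tfrac54\rho S+\rho^2,\qquad a=\sqrt{P(1)}.$$
Then
$$2t-\rho=\tau\rho,\qquad a^2\ge\tfrac58,\qquad 0<1-a<\tfrac58\rho,\qquad P(S)-t^2=(S-\tfrac\rho4)(S-\rho).$$
For $\ell\in[0,\pi)$ we write $S=\sin^2(\ell/2)$. Let $\ell_1<\ell_2$ correspond to $S=\rho/4$ and $S=\rho$. Define the positive numbers
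$$\delta=\int_0^{\ell_1}\frac{2(\sqrt P-t)}{1-S}\,d\ell,\qquad \eta=\int_{\ell_1}^{\ell_2}\frac{2(t-\sqrt P)}{1-S}\,d\ell .$$

The bound in Theorem 1 equals $t/(a-t)$. Suppose that $R_N>t/(a-t)$. After scaling, the axes become lines $L_1,\dots,L_N$ with pairwise distances greater than $2t$, tangent to the sphere of radius $a$ at points $ap_i$, where $|p_i|=1$. On the unit sphere $\mathbb S$ consider the regions
$$Q_i=\{x\in\mathbb S:\operatorname{dist}(x,L_i)\le\rho\},$$
and let $A$ be their common area.

**Proposition 3.** In this situation,
$$NA-(3N-6)\delta-N\max(\delta-\eta,0)\le4\pi .$$

We first record three simple facts.

**(a)** Projection along $L_i$ maps $Q_i$ onto the intersection of the unit disc with a disc of radius $\rho$. Thus $Q_i$ consists of two copies of this convex lens, glued along a great-circle arc centred at $p_i$. It is a closed topological disc. We call the two endpoints of the arc its *waist points*.

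**(b)** For $j\ne i$ we have $p_i\notin Q_j$, because $2t-(1-a)>\rho$.

**(c)** No point lies in three regions [BK]. Otherwise a ball of radius $\rho$ would contain three points at mutual distances greater than $\sqrt3\rho$, which is impossible.

## 3. Two overlapping regions

Assume $Q_1\cap Q_2\ne\emptyset$. Take the direction of a shortest segment between $L_1$ and $L_2$ as vertical. The lines are then horizontal, at heights $h_1>h_2$, and $d=h_1-h_2\in(2t,2\rho]$.

Let $e_k$ be a horizontal unit vector perpendicular to $L_k$, chosen so that $o_k:=ap_k\cdot e_k\ge0$. Thus $o_k^2+h_k^2=a^2$.

On $\mathbb S$ we use height $\zeta$ and longitude $\varphi$, so the area element is $d\zeta\,d\varphi$. Lengths on horizontal circles are angular. Put
$$c=\sqrt{1-\zeta^2},\qquad v_k=|h_k-\zeta|,\qquad w_k=\sqrt{\rho^2-v_k^2}.$$
The overlap lies at heights in $Z=[h_1-\rho,h_2+\rho]$. On $Z$ we have $v_1+v_2=d$, and hence
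$$v_k>\tau\rho,\qquad w_1+w_2<\rho. \tag{1}$$
Since $1-a<\tau\rho$, the height $h_1/a$ of $p_1$ is above $Z$. Likewise $h_2/a$ is below $Z$.

### 3.1. An inequality for arcs

With longitude measured from $e_k$, the slice of $Q_k$ at height $\zeta$ is
$$I_k=\{|c\cos\varphi-o_k|\le w_k\}.$$
When nonempty, it has the form $\{\alpha_k\le|\varphi|\le\beta_k\}$ with $\alpha_k+\beta_k\le\pi$. Its *halves* are $I_k^\pm=\pm[\alpha_k,\beta_k]$. Its *gap* is $\Gamma_k=(-\alpha_k,\alpha_k)$, and its *hull* is $[-\beta_k,\beta_k]$.

The key identity, checked by expanding, is
$$g_k(S):=o_k^2S+w_k^2(1-S)-c^2S(1-S)=P(S)-\big(h_k-(1-S)\zeta\big)^2. \tag{2}$$
If $o_k+w_k\ge c$, then $g_k\ge(o_kS-w_k(1-S))^2\ge0$. Otherwise $c\cos\alpha_k=o_k+w_k$ and $c\cos\beta_k=o_k-w_k$. Comparing leading coefficients and the values at $S=0,1$ then gives
$$g_k(S)=c^2\Big(S-\sin^2\tfrac{\beta_k-\alpha_k}2\Big)\Big(S-\sin^2\tfrac{\beta_k+\alpha_k}2\Big).$$
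So for every nonempty slice,
$$g_k<0\iff\beta_k-\alpha_k<\ell<\beta_k+\alpha_k. \tag{3}$$

Let $m=(h_1+h_2)/2$, and define functions of $(\ell,\zeta)$ by
$$\chi_1=\mathbf 1\big[(1-S)\zeta\ge m-(\sqrt P-t)\big],\quad \chi_2=\mathbf 1\big[(1-S)\zeta\le m+(\sqrt P-t)\big],\quad \chi=\chi_1+\chi_2-1 .$$
By (2), $g_k\ge0$ implies $\chi_k=1$. Also $\chi\ge0$ for $\ell\le\ell_1$, and $\chi\le0$ for $\ell_1<\ell<\ell_2$. Put
$$F(\zeta)=\int_0^{\ell_1}\chi\,d\ell\ge0,\qquad G(\zeta)=-\int_{\ell_1}^{\ell_2}\chi\,d\ell\ge0 .$$

The slice through $p_k$ has no gap. Hence $\chi_1=1$ for $\zeta\ge h_1/a$, and $\chi_2=1$ for $\zeta\le h_2/a$. So $G$ vanishes outside $[h_2/a,h_1/a]\subset[-1,1]$. Since $\int_{\mathbb R}\chi\,d\zeta=2(\sqrt P-t)/(1-S)$, we obtain
$$\int_{-1}^1F\,d\zeta\le\delta,\qquad\int_{-1}^1G\,d\zeta=\eta. \tag{4}$$

**Lemma 4.** For every arc $U$ at height $\zeta$ with $|U|\le\ell_2$,
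$$|U\cap I_1\cap I_2|-|U\setminus(I_1\cup I_2)|\le\int_0^{|U|}\chi\,d\ell\le F(\zeta).$$
In particular, a half of length at most $\ell_2$ meets the other slice in length at most $F(\zeta)$.

*Proof.* An arc meeting both halves of $I_k$ contains one of the two complementary arcs, and each of these has length at least $2\alpha_k$. Therefore
$$|U\cap I_k|\le\min\big\{|U|,\ \max(\beta_k-\alpha_k,\ |U|-2\alpha_k)\big\}.$$
By (3), the right side is the measure of $\{\ell\le|U|:g_k\ge0\}$. Thus $|U\cap I_k|\le\int_0^{|U|}\chi_k\,d\ell$, which also holds if $I_k$ is empty. Add the inequalities for $k=1,2$ and subtract $|U|$. ∎

### 3.2. Connected differences

Call the pair *exceptional* if $|I_1\cap I_2|>F$ at some height. By (4), a non-exceptional pair has $|Q_1\cap Q_2|\le\delta$.

**Lemma 5.** The sets $Q_1\setminus Q_2$ and $Q_2\setminus Q_1$ are connected. If the pair is exceptional, then on $Z$ all halves have length at most $\ell_2$, the slice $I_1$ increases with $\zeta$, and the slice $I_2$ decreases.

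*Proof.* A point of $Q_1\setminus Q_2$ at or above the top of $Z$ can be joined to $p_1$ within $Q_1\setminus Q_2$, by lifting a segment of the lens in (a). The symmetric statement holds for $Q_2$. It remains to treat points at heights in $Z$.

*Case I: $Z\subset[-\tau,\tau]$.* By (1), $w_k/c<\rho$ on $Z$. Since
$$2c\sin^2\tfrac{\beta_k-\alpha_k}2\le c(\cos\alpha_k-\cos\beta_k)\le2w_k,$$
all halves have length at most $\ell_2$.

The squared distance to $L_1$ is $(c\cos\varphi-o_1)^2+(h_1-\zeta)^2$. At a point of $Q_1$ with $\zeta\in Z$, its $\zeta$-derivative is at most $2(w_1|\zeta|/c-v_1)<0$. So $I_1$ increases with $\zeta$, and symmetrically $I_2$ decreases. Thus points of $Q_1\setminus Q_2$ can move up their meridians to the top of $Z$ without leaving that set. Points of $Q_2\setminus Q_1$ can move down in the same way.

*Case II: $Z\not\subset[-\tau,\tau]$.* By symmetry assume $h_2+\rho>\tau$. Then $1>h_1>\tau+\tau\rho$. Hence $\rho<0.37$, and $\zeta>\frac58$ throughout $Z$. We make three observations for $\zeta\in Z$.

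First, $g_1(\rho)=t^2-(v_1+\rho\zeta)^2<0$. So $I_1$ is nonempty, $\alpha_1>0$, and $\beta_1-\alpha_1<\ell_2$.

Second,
$$o_2-o_1=\frac{2md}{o_1+o_2}>\tfrac58\sqrt3\,\rho>w_1+w_2 .$$
So if $I_2\ne\emptyset$, then $\beta_2<\alpha_1\le\beta_1<\pi-\beta_2$. Orient longitudes so that $e_2$ has longitude in $[0,\pi]$ when measured from $e_1$. Then $I_2$ never meets $I_1^-$. By Lemma 4 the pair is not exceptional.

Third, $(\zeta,c)$ and $(v_2,w_2)/\rho$ are unit vectors in the first quadrant, so $\zeta v_2+cw_2\ge\min(\zeta\rho,v_2)>\frac58\rho$. Hence
$$(c-w_2)^2-o_2^2=\tfrac54\rho-2(\zeta v_2+cw_2)<0,$$
and $I_2$ has no gap.

Now put $\nu=-\zeta c^{-2}\cot\beta_1$. Differentiate $c\cos\alpha_1=o_1+w_1$ and $c\cos\beta_k=o_k-w_k$ with respect to $\zeta$. Using $w_1'>0>w_2'$ and the ordering of the angles, we get
$$\alpha_1'\le\nu\le\beta_1',\qquad\beta_2'\le-|\nu| .$$
So in a frame rotating with angular velocity $\nu$, the arc $I_1^+$ increases and $I_2$ decreases. The argument of Case I now applies with the curves $\varphi'=\nu$ in place of meridians. The negative half of $Q_1$ needs no treatment, since it is connected, contains $p_1$ and misses $Q_2$. ∎

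By (c), Lemma 5 and (T1):

**(d)** Any region remains connected after the removal of any collection of the other regions.

### 3.3. The hole of an exceptional pair

**Lemma 6.** For an exceptional pair there is a union $H$ of components of $\mathbb S\setminus(Q_1\cup Q_2)$, possibly empty, with the following properties.

1. $|Q_1\cap Q_2|-|H|\le2\delta-\eta$.
2. $H$ meets none of the regions.
3. Each of $Q_1,Q_2$ has a waist point such that the points just beyond it, on the great circle in (a), lie in $H$ or in the other region.

*Proof.* Fix a height $\zeta_0$ with $|I_1\cap I_2|>F(\zeta_0)$. By Lemmas 4 and 5, each of the four halves at this height meets the other slice in positive length.

By concavity of $h\mapsto\sqrt{a^2-h^2}$,
$$o_1+o_2\ge\sqrt{d(2a-d)}>\rho>w_1+w_2 .$$
Hence $\beta_1+\beta_2<\pi$, and the two hulls meet in a single arc. This arc meets all four halves in positive length, so its interior contains both intervals $[-\alpha_k,\alpha_k]$. Consequently, at height $\zeta_0$,
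$$\Gamma_1\setminus I_2=\Gamma_1\cap\Gamma_2=\Gamma_2\setminus I_1,\qquad\alpha_1<\beta_2,\qquad\alpha_2<\beta_1. \tag{5}$$

Define $H$ by its slices:
$$H(\zeta)=\begin{cases}\Gamma_1\setminus I_2,&\zeta_0\le\zeta\le h_1/a,\\ \Gamma_2\setminus I_1,&h_2/a\le\zeta\le\zeta_0.\end{cases}$$
In the range where $\Gamma_k$ is used, $I_k$ is nonempty because $Q_k$ is connected. There $\Gamma_k$ consists of the points $x\notin Q_k$ with $x\cdot e_k>o_k$, while points with $x\cdot e_k=o_k$ belong to $Q_k$. The two definitions agree at $\zeta_0$ by (5), and the extreme slices are empty. Thus $H$ is open and closed in $\mathbb S\setminus(Q_1\cup Q_2)$.

*Proof of 1.* By (4) and symmetry, it suffices to show that
$$|I_1\cap I_2|-|H(\zeta)|\le2F-G\qquad\text{for }\zeta\ge\zeta_0 .$$

For $\zeta\in Z$, let $\lambda=\min(\ell_2,\alpha_1+\beta_1)$ and apply Lemma 4 to $U=[\beta_1-\lambda,\beta_1]$. This arc consists of $I_1^+$ and part of the gap. Since $\chi_1=1$ for $\ell\ge\alpha_1+\beta_1$, we get
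$$|I_1^+\cap I_2|-|H(\zeta)|\le\int_0^\lambda\chi\,d\ell\le\int_0^{\ell_2}\chi\,d\ell=F-G .$$
Adding $|I_1^-\cap I_2|\le F$ gives the claim.

Above $Z$, the slice $I_2$ is empty. Up to height $h_1/a$ we have $|H(\zeta)|=2\alpha_1\ge G$ by (3), and above that height $G=0$.

*Proof of 2.* By (d), it suffices to show that $p_j\notin H$ for $j\ne1,2$. Since $ap_j\in L_j$, it is enough, by symmetry, to prove
$$\operatorname{dist}(ay,L_1)<2t\qquad\text{for all }y\in H\text{ of height }\zeta\ge\zeta_0 .$$

Work in an auxiliary plane with the points $C_k=(o_k,h_k)$. By (5), the numerical intervals $[\alpha_1,\beta_1]$ and $[\alpha_2,\beta_2]$ at height $\zeta_0$ share a value $\varphi$. The point $(c\cos\varphi,\zeta_0)$ is within $\rho$ of both $C_k$, so $|C_1-C_2|\le2\rho$.

Let $e=(\sqrt{1-\zeta_0^2},\zeta_0)$ and $B=ae$. Then $B$ lies on the minor arc between $C_2$ and $C_1$ of the circle of radius $a$. Moreover,
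$$|C_2-B|^2=a\big(|C_2-e|^2-(1-a)^2\big)\ge\sqrt{\tfrac58}\,\big(\tau^2-\tfrac{25}{64}\big)\rho^2>\tfrac19\rho^2 .$$
The angle $C_1BC_2$ is obtuse, and its sine is $|C_1-C_2|/(2a)\le\sqrt{2/5}$. If $|C_1-B|\ge\sqrt3\rho$, the law of cosines would give
$$|C_1-C_2|^2>\Big(3+\tfrac19+\tfrac2{\sqrt5}\Big)\rho^2>4\rho^2 .$$
Therefore $|C_1-B|<2t$.

Now $\operatorname{dist}(ay,L_1)$ is the distance from $C_1$ to $a(y\cdot e_1,\zeta)$. This point lies on the segment from $a(o_1,\zeta)$ to $a(c,\zeta)$. The first endpoint is within $\rho+(1-a)<2t$ of $C_1$. The second lies on the arc from $B$ to $C_1$. So the whole segment is at distance less than $2t$ from $C_1$.

*Proof of 3.* Follow the meridian of $e_1$ down from $p_1$. It leaves $Q_1$ at a waist point $x$. If $x$ is above height $\zeta_0$, the points just below it lie in $\Gamma_1$, hence in $Q_2\cup H$.

Otherwise the height of $x$ is in $Z$ and is at most $\zeta_0$. At height $\zeta_0$ the meridian is interior to the hull of $I_2$. By Lemma 5 and continuity, it stays interior down to slightly below $x$. So the points just below $x$ again lie in $Q_2\cup H$. The argument for $Q_2$ is symmetric. ∎

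## 4. Proof of Proposition 3

*At most $3N-6$ pairs overlap.* For each overlapping pair $\{i,j\}$, use (b)–(d) to join $p_i$ to $p_j$ by a path in $Q_i\cup Q_j$ that avoids all other regions. Paths belonging to disjoint pairs are disjoint. By (T3) the intersection graph is planar.

*The holes $H_{ij}$ of different exceptional pairs are disjoint.* By Lemma 6, each hole is a union of components of $\mathbb S\setminus\bigcup_sQ_s$. Suppose $H_{ij}$ and $H_{kl}$ share a component $C$. By (T2), $\partial C$ is connected. It lies in $(Q_i\cup Q_j)\cap(Q_k\cup Q_l)$, which by (c) is a finite disjoint union of closed sets, each contained in a single region. So $\partial C\subset Q_s$ for some $s$. This forces $C=\mathbb S\setminus Q_s$, contradicting (b).

*At most $N$ pairs are exceptional.* Suppose one waist point $x$ of $Q_i$ serves both $\{i,j\}$ and $\{i,k\}$ in Lemma 6(3). The points just beyond $x$ then lie in
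$$(Q_j\cup H_{ij})\cap(Q_k\cup H_{ik})=Q_j\cap Q_k .$$
Hence $x\in Q_i\cap Q_j\cap Q_k$, contradicting (c). So each index belongs to at most two exceptional pairs.

Inclusion–exclusion now gives
$$4\pi\ge NA-\sum_{i<j}|Q_i\cap Q_j|+\sum_{\text{exceptional}}|H_{ij}|\ge NA-(3N-6)\delta-N\max(\delta-\eta,0).\qquad∎$$

## 5. Proof of Theorem 1

### 5.1. The area $A$

Apply (2) to a single line with its $p_i$ vertical, so that $h=a$ and $o=0$. The slice $\{|c\cos\varphi|\le w\}$ has length twice the measure of $\{\ell:g\ge0\}$. For fixed $\ell$, the heights on the sphere with $g\ge0$ form the interval $[(a-\sqrt P)/(1-S),\,1]$. Hence
$$A=2\pi-2\int_0^1\frac{a-\sqrt{P(S)}}{1-S}\,\frac{dS}{\sqrt{S(1-S)}} .$$

Let $\theta_0=\arccos(-\frac58)$. The arc $\gamma=\{-\rho e^{i\theta}:|\theta|\le\theta_0\}$ joins the two zeros of $P$. The function
$$f(S)=\frac{\sqrt{P(S)}-a}{(S-1)\sqrt{S(S-1)}},$$
with both roots asymptotic to $S$ at infinity, is holomorphic off $\gamma\cup[0,1]$. Its integral over a large circle is $2\pi i$. Its integral around $[0,1]$ is $i(2\pi-A)$. So its integral around $\gamma$ is $iA$.

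On the two sides of $\gamma$ we have $\sqrt P=\pm\rho e^{i\theta/2}y(\theta)$, where $y=\sqrt{2\cos\theta+5/4}$. Therefore
$$A=2\rho^{3/2}\int_{-\theta_0}^{\theta_0}\frac{y(\theta)e^{i\theta}\,d\theta}{(1+\rho e^{i\theta})^{3/2}}=\rho^{3/2}\sum_{k\ge0}c_k\rho^k,$$
where
$$c_k=2\binom{-3/2}{k}M_{k+1},\qquad M_k=\int_{-\theta_0}^{\theta_0}y\cos k\theta\,d\theta .$$
The overall sign is fixed by $A>0$ for small $\rho$.

Let $K=2.286589\ldots$ and $E=1.169983\ldots$ (rounded) be the complete elliptic integrals with squared modulus $13/16$. The substitution $\sin(\theta/2)=\frac{\sqrt{13}}4\sin\psi$ gives
$$M_0=8E-\tfrac32K,\qquad M_1=\tfrac53E+\tfrac12K .$$
Integrating $(y^3\sin k\theta)'$ gives
$$(2k+3)M_{k+1}+\tfrac52kM_k+(2k-3)M_{k-1}=0 .$$
To within $10^{-4}$, the coefficients $c_0,\dots,c_8$ are therefore
$$6.1865,\ \ 1.0819,\ \ -0.6911,\ \ -1.1978,\ \ -0.8128,\ \ -0.0615,\ \ 0.5145,\ \ 0.6137,\ \ 0.2856 .$$

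The total variation of $y$ is $\sqrt{13}$, so $|M_k|\le\sqrt{13}/k$. The sequence $|\binom{-3/2}{k}|/(k+1)$ decreases, which gives $|c_k|<2.55$ for all $k\ge9$. For $\rho\le\frac12$ it follows that
$$\sum_{k\ge6}c_k\rho^k\ge\rho^6(0.514+0.613\rho+0.285\rho^2-5.1\rho^3)\ge0.25\rho^6 .$$
Also $-0.062\rho^5+0.25\rho^6\ge-0.004\rho^4$. Thus
$$A\ge\rho^{3/2}\big(6.186+1.081\rho-0.692\rho^2-1.198\rho^3-0.817\rho^4\big). \tag{6}$$

### 5.2. The numbers $\delta$ and $\delta-\eta$

Substitute $S=\rho x^2$, and put $W=(1-x^2)(\frac14-x^2)$ and $\phi=\sqrt{3/4+W}-\sqrt{3/4}$. Then
$$\delta=4\rho^{3/2}\int_0^{1/2}\frac{\phi\,dx}{(1-\rho x^2)^{3/2}},\qquad\delta-\eta=4\rho^{3/2}\int_0^1\frac{\phi\,dx}{(1-\rho x^2)^{3/2}} .$$
Since $W\le\frac14$, we have $\phi^2\ge W^2/(1+\sqrt3/2)^2\ge\frac27W^2$. Hence
$$\sqrt3\,\phi=W-\phi^2\le V:=W-\tfrac27W^2 .$$

On $[0,\frac12]$ we have $V\ge0$ and $(1-\rho x^2)^{-3/2}\le1+1.8\rho x^2$. Direct integration gives $\int_0^{1/2}V\,dx<0.074732$ and $\int_0^{1/2}x^2V\,dx<0.00358$. So
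$$\delta\le\rho^{3/2}(0.1726+0.015\rho). \tag{7}$$

On $[0,1]$ we have $\int_0^1V\,dx<0.02744$, and for $k\ge1$,
$$\int_0^1x^{2k}V\,dx\le\int_0^1x^{2k}W\,dx=\frac{1-6k}{2(2k+1)(2k+3)(2k+5)}<0 .$$
Expanding $(1-\rho x^2)^{-3/2}$, whose coefficients are positive, gives
$$\delta-\eta\le\tfrac4{\sqrt3}\rho^{3/2}\Big(0.02744-\tfrac1{28}\rho-\tfrac{11}{336}\rho^2-\tfrac{85}{3168}\rho^3\Big).$$
Therefore
$$\max(\delta-\eta,0)\le\rho^{3/2}\big(0.064-0.082\rho-0.075\rho^2-0.034\rho^3\big), \tag{8}$$
since the last polynomial is nonnegative on $[0,\frac12]$.

By (6)–(8), the left side in Proposition 3 is at least $\Psi_N(\rho)$. So $R_N>t/(a-t)$ implies $\Psi_N(\rho)\le4\pi$. This proves Theorem 1. Taking $\rho=(4\pi/(5.604N))^{2/3}$ gives the stated asymptotic bound. ∎

## 6. Proof of Theorem 2

This section is independent of the previous ones, including in its notation.

### 6.1. A digit construction

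For $g=(x,y,z)$ and $g'=(x',y',z')$ in $\mathbb Z^3$, put
$$\omega(g,g')=z'-z-xy'+yx'.$$

**Lemma 7.** If $n$ is a power of $2$, there is a set $T_n$ of $n^3$ integer points in $[0,n)^2\times[0,n^2)$ such that $\omega(g,g')\not\equiv0\pmod{n^2}$ for all distinct $g,g'\in T_n$.

*Proof.* Start with $T_1=\{0\}$. For $g=(x,y,z)\in T_n$ and digits $u,v,e\in\{0,1\}$, form the point
$$\big(u+2x,\ \ v+2y,\ \ \max(u,v)+2e+2(uy-vx)+4z\big).$$
Compare two such points.

If $(u,v)\ne(u',v')$, their $\omega$ is congruent modulo $2$ to $\max(u,v)+\max(u',v')+uv'+vu'$, which is odd.

If $(u,v)=(u',v')$, their $\omega$ equals $2(e'-e)+4\omega(g,g')$. This is divisible by $4n^2$ only when $e=e'$ and $g=g'$.

Reducing the third coordinates modulo $4n^2$ gives $T_{2n}$. ∎

The four points $(u,v,\max(u,v))$ are the affine part of the classical ovoid of the symplectic quadrangle $W(3,2)$.

### 6.2. Tangent lines

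To a nonzero quaternion $q$ associate the line $L_q=q(\mathbf i+\mathbb R\mathbf k)q^{-1}$, which is tangent to the unit sphere. Write $\bar qq'=b_0+b_1\mathbf i+b_2\mathbf j+b_3\mathbf k$.

For unit quaternions, the cross product of the directions of $L_q$ and $L_{q'}$ has length $2\sqrt{(b_0^2+b_3^2)(b_1^2+b_2^2)}$. Its scalar product with the difference of the tangency points is $\pm4b_2b_3$. Both facts are read off from the rotation matrix of $\bar qq'$. By homogeneity, whenever the denominators are nonzero,
$$\operatorname{dist}(L_q,L_{q'})=2\,\frac{|b_3|}{\sqrt{b_0^2+b_3^2}}\cdot\frac{|b_2|}{\sqrt{b_1^2+b_2^2}} . \tag{9}$$

Let $\varepsilon=1/100$ and $\sigma=\varepsilon^2/n^4$. For $g=(x,y,z)\in T_n$, put
$$X=\frac{\varepsilon x}{2n^3},\qquad Y=\frac{2\varepsilon(x+ny)}{n^2},\qquad Z=\sigma z,\qquad q_g=(1+X)+X\mathbf i+(Y+Z)\mathbf j+Z\mathbf k .$$
Consider the $n^5$ lines associated with the quaternions
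$$q_ge^{\theta\mathbf k},\qquad g\in T_n,\quad\theta\in\{3sn^2\sigma:s=0,\dots,n^2-1\}\subset[0,3\varepsilon^2].$$
We claim that their pairwise distances are at least $\sigma/4$.

Two lines with the same $g$ are parallel, at distance $2|\sin(\theta'-\theta)|\ge\sigma/4$.

Now let $g\ne g'$, and let $b_0,\dots,b_3$ be the components of $\bar q_gq_{g'}$. Then $1\le b_0\le2$ and
$$b_3=Z'-Z-XY'+YX'=\sigma\,\omega(g,g').$$
Since $1\le|\omega(g,g')|\le2n^2$, the angle $\beta=\arctan(b_3/b_0)$ satisfies $\sigma/3\le|\beta|\le2n^2\sigma$.

Write $\Delta$ for differences and let $\Lambda=|\Delta Y+\Delta Z|$. Then $\Lambda>0$ and $|\Delta X|,|\Delta Z|\le\Lambda$. This is clear if $(x,y)=(x',y')$. Otherwise it follows from $|\Delta Y|\ge2\varepsilon/n^2$ and $|\Delta X|,|\Delta Z|\le\varepsilon/n^2$.

Thus $|\Delta q|\le2\Lambda$. We also have $|q_g-1|\le3\varepsilon$ and
$$\bar q_gq_{g'}=|q_g|^2+\Delta q+(\bar q_g-1)\Delta q .$$
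Hence $|b_1|\le1.06\Lambda$ and $|b_2|\ge0.94\Lambda$. So $(b_1,b_2)$ makes an angle less than $49^\circ$ with the second coordinate axis.

Including the factors $e^{\theta\mathbf k}$ and $e^{\theta'\mathbf k}$ has two effects. It rotates $(b_1,b_2)$ by $\theta+\theta'<1^\circ$, so the last factor in (9) exceeds $\frac12$. It also replaces $\beta$ by $\beta+\theta'-\theta$. By the spacing of the $\theta$'s, the absolute value of this angle lies in $[\sigma/3,\,5\varepsilon^2]$. By (9) the distance is at least $\sin(\sigma/3)\ge\sigma/4$, which proves the claim.

Scaling these lines by $1+\sigma/8$ shows that $R_{n^5}\ge\sigma/8=n^{-4}/80000$. Given $N$, choose a power of two $n$ with $N\le n^5<32N$. Then
$$R_N\ge R_{n^5}\ge\frac{N^{-4/5}}{16\cdot80000}\ge10^{-7}N^{-4/5}.\qquad∎$$
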